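\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\adn}{adn}

\begin{document}
\title{Normalized depth of squarefree powers of edge ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_G(k)$ denote the normalized depth of the $k$th squarefree power of the edge ideal of $G$. It is conjectured that $g_G$ is nonincreasing. When $G$ is bipartite, we prove that $g_G(k+1)\le g_G(k)$ for every $k$ below the minimum degree of one of its parts. For every graph we prove that $g_G(3)\le g_G(2)\le g_G(1)$, and that these three values are equal only if they vanish. The last result answers a question of Ficarra, Herzog and Hibi.
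\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite simple graph without isolated vertices, and let $S$ be the polynomial ring on its vertices over a field $\Bbbk$. The $k$th \emph{squarefree power} $I(G)^{[k]}$ of the edge ideal is generated by the products of $k$ pairwise disjoint edges. It is nonzero for $1\le k\le\nu(G)$, where $\nu(G)$ is the matching number. Erey, Herzog, Hibi and Saeedi Madani \cite{EHHS} showed that the \emph{normalized depth function}
\[g_G(k)=\depth S/I(G)^{[k]}-(2k-1),\qquad 1\le k\le \nu(G),\]
is nonnegative. They conjectured that this function, and its analogue for any squarefree monomial ideal, is nonincreasing.

Seyed Fakhari \cite{SF} found cubic ideals for which the function increases already from $k=1$ to $k=2$, and he left the case of edge ideals open. For edge ideals the conjecture is known for special families, among them cochordal graphs \cite{EHHS,FHH}, forests \cite{CFL} and whiskered cycles \cite{GS}. Wang and Lu \cite{WL} recently proved that the depth of the ordinary powers of an edge ideal is nonincreasing. Their proof duplicates vertices, which is not possible for squarefree powers.

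In this article, we reduce a squarefree power at a leaf, as Erey and Hibi \cite{EH} did for the regularity of squarefree powers of forests. Our graphs need not have leaves, so we create them by deleting edges, and we show that homology can be carried back to the original graph. We also use a condition on dominating sets that can be stated in terms of the $k$-admissable sequences applied to matchings in \cite{EH}. Our first main result (Theorem~\ref{thm:bip}) is the following.

\begin{theorem}
Let $G$ be bipartite with parts $X$ and $X'$, and let $k<\nu(G)$. If every vertex of $X$ is a leaf or has degree greater than $k$, then $g_G(1)\ge g_G(2)\ge\dots\ge g_G(k+1)$.
\end{theorem}

In particular, the conjecture holds for all bipartite graphs on $n$ vertices with minimum degree at least $\sqrt{n(1+\ln n)}$. No induced subgraph is excluded here.

Our second main result (Theorem~\ref{thm:three}) has no hypothesis on the graph. As far as we know, even its first inequality is new.

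\begin{theorem}
For every graph $G$, we have $g_G(2)\le g_G(1)$ if $\nu(G)\ge2$, and $g_G(3)\le g_G(2)$ if $\nu(G)\ge3$.
\end{theorem}

Ficarra, Herzog and Hibi \cite{FHH} realized every nonincreasing sequence of nonnegative integers as the normalized depth function of a squarefree monomial ideal, and asked whether edge ideals suffice. Theorem~\ref{thm:plateau} shows that they do not.

\begin{theorem}
If $\nu(G)\ge3$ and $g_G(1)>0$, then $g_G(3)<g_G(1)$. Thus no edge ideal has normalized depth function $(1,1,1,0)$.
\end{theorem}

All results hold over every field. We do not prove the conjecture of \cite{EHHS} in full. For $k\ge3$ it remains open for arbitrary graphs, and for bipartite graphs with vertices of small degree in both parts.

\section{Preliminaries}

\subsection{Definitions and notations}
Let $G$ be a graph with vertex set $V$. Auxiliary graphs may have isolated vertices, but $g_G$ is only used when there are none. We write $W+v$ and $W-v$ for $W\cup\{v\}$ and $W\setminus\{v\}$. The set of neighbors of $v$ is $N(v)$, and $N[Y]$ consists of $Y$ and all its neighbors. We call $Y$ \emph{dominating} if $N[Y]=V$.

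The graph $G^Y$ is obtained by attaching a new leaf to each vertex of $Y$. To \emph{turn $u$ into a leaf at $y$}, where $uy$ is an edge, is to delete all other edges at $u$.

For $W\subseteq V$, let $\nu(W)$ be the matching number of the induced subgraph $G[W]$. We call $W$ \emph{matchable} if $|W|=2\nu(W)$. We set $D(W)=\{w\in W:\nu(W-w)=\nu(W)\}$, and call the other vertices of $W$ \emph{essential}.

A \emph{join} is a set of edges containing at most half of the edges of each cycle. Following Frank \cite{Fr}, $\mu(G)$ is the largest size of a join. It is additive over components, it is less than $|V|$, and it equals $1$ for an edge and for a triangle. We write $\mu(Y)$ for $\mu(G[Y])$.

We identify subsets of $V$, up to sign, with monomials in the exterior algebra on $V$. For $F\subseteq V$, let $C_k(G,F)$ be the chain complex spanned by the sets $W\supseteq F$ with $\nu(W)<k$. The set $W$ has degree $|W|$, and the differential $\partial$ is the signed sum of the removals of one vertex outside $F$. Up to a shift, this is the chain complex of the link of $F$ in the Stanley--Reisner complex of $I(G)^{[k]}$. For $w\notin F$ we have $\partial(w\wedge z)=z-w\wedge\partial z$, and for $v\notin F$ there is an exact sequence
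\begin{equation}\label{eq:del}
0\to C_k(G-v,F)\to C_k(G,F)\to C_k(G,F+v)\to0.
\end{equation}

\begin{definition}
The pair $(G,F)$ \emph{has type} $(k,s)$ if $F\ne V$ and $H_{2k-1+s}(C_k(G,F))\neq0$.
\end{definition}

A pair may have several types. By Hochster's formula for local cohomology \cite[Theorem~5.3.8]{BH}, for $k\le\nu(G)$,
\[g_G(k)=\min\{s:\ (G,F)\text{ has type }(k,s)\text{ for some }F\}.\]

Let $\ell$ be the sum of the vertices. A \emph{$k$-cocycle} is a nonzero combination $\alpha$ of matchable sets of size $2k$ with $\ell\wedge\alpha=0$. We call $G$ \emph{$k$-linear} if it has a $k$-cocycle.

For $F\ne V$, the cochain complex on all sets containing $F$ is exact. Its long exact sequence shows that $(G,F)$ has type $(k,0)$ exactly when some $k$-cocycle is divisible by $F$. Hence $g_G(k)=0$ if and only if $G$ is $k$-linear.

\subsection{Background}
The next lemma collects standard consequences of the theorems of Berge and Gallai--Edmonds; see \cite[Chapter~3]{LP}.

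\begin{lemma}\label{lem:match}
Let $W\subseteq V$.
\begin{enumerate}
\item For $v\notin W$, we have $\nu(W+v)>\nu(W)$ if and only if $v$ has a neighbor in $D(W)$.
\item If $W\subseteq W'$ and $\nu(W)=\nu(W')$, then $D(W)\subseteq D(W')$.
\item Let $xy$ be an edge disjoint from $W$, with neither end adjacent to $D(W)$. Then $\nu(W+x+y)=\nu(W)+1$ and $D(W+x+y)=D(W)$.
\item Every maximum matching of $G[W]$ contains a perfect matching of the set of essential vertices with no neighbor in $D(W)$.
\item If $G$ is bipartite, then $D(W)$ is independent.
\end{enumerate}
\end{lemma}

Part (1) of the next lemma is the simplicial form of the Tor-vanishing used in \cite{CFL}.

\begin{lemma}\label{lem:basic}
Let $F\ne V$.
\begin{enumerate}
\item Every cycle of $C_{k-1}(G,F)$ is a boundary in $C_k(G,F)$.
\item If $(G,F)$ has type $(k,s)$, then every independent subset of $F$ has at most $k+s$ elements.
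\item If some $v\notin F$ is isolated, then $C_k(G,F)$ is acyclic. If $v\notin F$ is a leaf at $y$, then $C_k(G,F)$ and $C_k(G,F+y)$ have the same homology.
\item If $(G-v,F)$ has type $(k,s)$, then $(G,F)$ has type $(k,s)$ or $(G,F+v)$ has type $(k,s+1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), a cycle $z$ is the boundary of $w\wedge z$ for any $w\notin F$. So a nonzero class involves a set $W$ with $\nu(W)=k-1$. Then $k+s=|W|-\nu(W)$, and this number bounds the size of every independent subset of $W$. This gives (2). An isolated vertex is a cone point, so (3) and (4) follow from \eqref{eq:del}.
\end{proof}

For the depth itself, disjoint unions were treated in \cite{FHH}. We need the statement for homology.

\begin{lemma}\label{lem:union}
Let $G_1$ and $G_2$ be disjoint graphs and let $F_i\subsetneq V(G_i)$. The types of $(G_1\sqcup G_2,F_1\cup F_2)$ are the pairs
\[(k_1+k_2-1,\ s_1+s_2+1)\quad\text{and}\quad(k_1+k_2,\ s_1+s_2),\]
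where $(k_i,s_i)$ is a type of $(G_i,F_i)$.
\end{lemma}
\begin{proof}
Filter the acyclic complex on all sets containing $F_i$ by $\nu$. Over a field, it is a direct sum of filtered two-term complexes $a\mapsto b$. By Lemma~\ref{lem:basic}(1), the filtration degree of $a$ exceeds that of $b$ by $0$ or $1$. The types $(k,s)$ correspond to the summands of the second kind in which $b$ has degree $2k-1+s$ and filtration degree $k-1$.

The filtered complex of the union is the tensor product. A summand of the first kind contributes no type to it. A product of two summands of the second kind splits into two such summands, which give the two stated types.
\end{proof}

The following is a restatement of a theorem of Wang and Lu. The complexes involved were introduced in this setting by Ghosh and Selvaraja \cite{GS}.

\begin{theorem}[{\cite[Theorem~3.2]{WL}}]\label{thm:WL}
Let $K$ be a connected graph with vertex set $Y$. The types of $(K^Y,Y)$ are the pairs $(k,0)$ with $\mu(K)+1\le k\le|Y|$.
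\end{theorem}

Indeed, $C_k(K^Y,Y)$ is the chain complex of $\{T\subseteq Y:|T|+\nu(Y\setminus T)<k\}$. For $k\le|Y|$, its Alexander dual is the secant complex $\Sigma_q(K)$ with $q=|Y|-k$. The cited theorem says that $\Sigma_q(K)$ has nonzero reduced homology exactly when $0\le q\le|Y|-1-\mu(K)$, and then only in dimension $2q-1$. The cases $k>|Y|$ and $|Y|=1$ are immediate.

\section{Creating leaves}

In this section, we compare a graph with the graphs obtained by turning some of its vertices into leaves.

For $y\in F$, let $L_k(G,F,y)$ be the quotient of $C_k(G,F)$ spanned by the sets $W$ with $\nu(W)=\nu(W-y)=k-1$. There is an exact sequence
\begin{equation}\label{eq:L}
0\to C_{k-1}(G-y,F-y)\xrightarrow{\,y\wedge\,}C_k(G,F)\to L_k(G,F,y)\to0 .
\end{equation}
We denote its connecting map by $\delta\colon H_d(L_k(G,F,y))\to H_{d-2}(C_{k-1}(G-y,F-y))$.

\begin{lemma}\label{lem:L}
Let $y\in F$.
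\begin{enumerate}
\item $L_k(G,F,y)$ is the direct sum over $T\subseteq N(y)$ of the complexes $L^T_k(G,F,y)$ spanned by the sets $W$ with $W\cap N(y)=T$.
\item $L_k(G,F,y)$ and $C_k(G^{\{y\}},F)$ have the same homology.
\end{enumerate}
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:match}(1), the neighbors of $y$ in $W$ are essential in $W-y$. Removing one of them therefore gives zero in the quotient. This proves (1).

Let $\lambda$ be the new leaf. Then $\nu(W+\lambda)=\nu(W-y)+1$, which is the leaf reduction of \cite{EH}. So $C_k(G^{\{y\}},F)$ is obtained from $C_k(G,F)$ by attaching a cone over the subcomplex in \eqref{eq:L}. This proves (2).
\end{proof}

\begin{lemma}\label{lem:rep}
Let $y\in F$ and suppose that $H_d(C_k(G,F))=0$. Let $\zeta\in H_d(L_k(G,F,y))$ be such that $\delta\zeta$ becomes zero in $C_{k-1}(G,F-y)$. Then there is a cycle $\eta$ of $C_{k-1}(G,F)$ such that $w\wedge\eta$ represents $\zeta$ for every $w\notin F$.
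\end{lemma}
\begin{proof}
By \eqref{eq:del}, $\delta\zeta$ is represented by some $z$ for which $\eta=y\wedge z$ is a cycle of $C_{k-1}(G,F)$. The chain $w\wedge\eta$ lies in $C_k(G,F)$ and has boundary $\eta$. So it defines a class of $L_k(G,F,y)$ with the same image under $\delta$ as $\zeta$. The hypothesis makes $\delta$ injective.
\end{proof}

\begin{corollary}\label{cor:transfer}
\leavevmode
\begin{enumerate}
\item Let $y\in F$ and $T\ne N(y)$, and suppose that $H_{2k-1+s}(L^T_k(G,F,y))\ne0$. Then $(G,F)$ has type $(k,s)$ or $(G,F-y)$ has type $(k-1,s)$.
\item Let $G'$ be obtained from $G$ by turning each vertex of a set $\Lambda$ into a leaf at a vertex outside $\Lambda$. Suppose that $F\cap\Lambda=\emptyset$ and $(G',F)$ has type $(k,s)$. Then $(G,F_1)$ has type $(j,s)$ for some $j\le k$ and some $F_1$ that differs from $F$ only in vertices at which these leaves are attached.
\end{enumerate}
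\end{corollary}
\begin{proof}
(1) Let $\zeta\neq0$ be a class of $L^T_k$ in the given degree, and let $u\in N(y)\setminus T$. Then $u\notin F$. If both conclusions fail, Lemma~\ref{lem:rep} represents $\zeta$ by $u\wedge\eta$. This chain has no component in $L_k^T$, a contradiction.

(2) By induction we may assume that $\Lambda=\{u\}$, with $u$ attached at $y$. By Lemma~\ref{lem:basic}(3) we may assume that $y\in F$. By Lemma~\ref{lem:L}, the homology of $C_k(G',F)$ is that of the sum of the $L_k^T(G,F,y)$ with $u\notin T$. Now apply (1).
\end{proof}

In one special situation, the exponent cannot drop.

\begin{lemma}\label{lem:star}
Let $K$ be a vertex or a triangle of $G$, with $|K|=2a+1$ and $N[K]\ne K$. Let $R=G-N[K]$. If $(R,F)$ has type $(k,s)$, then $(G,F\cup K)$ has type $(k+a+1,s)$.
\end{lemma}
\begin{proof}
Let $z$ represent a nonzero class of $C_k(R,F)$ in degree $2k-1+s$. Choose $u\in N[K]\setminus K$ and $w\in V(R)\setminus F$. Then $(w-u)\wedge K\wedge z$ is a cycle of $C_{k+a+1}(G,F\cup K)$.

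The sets $K\cup U$ with $U\subseteq V(R)$ and $\nu(U)=k$ span a quotient complex, because adding a neighbor of $K$ to such a set increases $\nu$. This quotient is a shift of $C_{k+1}(R,F)/C_k(R,F)$, and our cycle maps to $\pm w\wedge z$. The connecting map sends that class to $\pm z$, so it is nonzero.
\end{proof}

\section{$k$-admissable dominating sets}

In this section, we bound the normalized depth by a domination number. Following \cite{EH}, a sequence $(a_1,\dots,a_r)$ of positive integers is \emph{$k$-admissable} if $a_1+\dots+a_r\le r+k-1$.

\begin{definition}
Let $K_1,\dots,K_r$ be the components of $G[Y]$. The set $Y$ is \emph{$k$-admissable} if the sequence $(\mu(K_1)+1,\dots,\mu(K_r)+1)$ is, that is, if $\mu(Y)<k$. Its \emph{weight} is $\mu(Y)+r$. The \emph{$k$-admissable domination number} $\adn(G,k)$ is the least weight of a $k$-admissable dominating set.
\end{definition}

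The condition $\mu(Y)<k$ also occurs in the depth formula for ordinary powers in \cite{WL}.

\begin{example}
The $1$-admissable sets are the independent sets, and their weight is their size. Let $G$ be an edge with $p\ge2$ leaves attached at each end. Then $\adn(G,1)=p+1$. The central edge is $2$-admissable and dominating, and $\adn(G,2)=2$.
\end{example}

We first study cocycles.

\begin{lemma}\label{lem:pivot}
Let $\alpha$ be a $k$-cocycle of $G-u$, let $M$ be a set occurring in $\alpha$, and let $x\in N(u)$.
\begin{enumerate}
\item If $x\notin M$, then $G$ is $(k+1)$-linear.
\item If $xy$ lies in a perfect matching of $M$, then $G$ is $(k+1)$-linear, or $M-y+u$ occurs in a $k$-cocycle of $G$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $u\wedge x\wedge\alpha$. For (2), put $\ell'=\ell-u-x-y$ and write
\[\alpha=x\wedge y\wedge\alpha_3+x\wedge\alpha_1+y\wedge\alpha_2+\alpha_0,\]
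where no $\alpha_i$ involves $x$ or $y$. The cocycle condition gives $\ell'\wedge\alpha_3=\alpha_1-\alpha_2$. Let $\beta$ be the sum of the terms of $\alpha_3$ whose sets are matchable. The set $M-x-y$ occurs in $\beta$.

We claim that $A+x$ or $A+y$ is matchable whenever $A$ occurs in $\ell'\wedge\beta$. Otherwise $A$ occurs in neither $\alpha_1$ nor $\alpha_2$, and neither $x$ nor $y$ is adjacent to $D(A)$. By Lemma~\ref{lem:match}(3), for $w\in A$ the set $A-w+x+y$ is matchable exactly when $A-w$ is. So $A$ has the same coefficient in $\ell'\wedge\beta$ as in $\ell'\wedge\alpha_3$. That coefficient is zero, and the claim follows.

Write $\ell'\wedge\beta=\beta_x+\beta_y$, where $\beta_x$ collects the terms with $A+x$ matchable. If $\beta_y=0$, then $x\wedge\ell\wedge\beta$ is a $k$-cocycle in which $M-y+u$ occurs.

Suppose that $\beta_y\ne0$, and consider
\[\omega=x\wedge y\wedge\ell\wedge\beta_y=x\wedge y\wedge(u\wedge\beta_y+\ell'\wedge\beta_y).\]
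It is nonzero of degree $2k+2$, and $\ell\wedge\omega=0$. The sets containing $u$ are matchable, since $ux$ is an edge. It remains to show that $B+x+y$ is matchable when $B$ occurs in $\ell'\wedge\beta_y=-\ell'\wedge\beta_x$.

There are $w,w'\in B$ and perfect matchings $M_1$ of $B-w+x$ and $M_2$ of $B-w'+y$, such that $B-w'+x$ is not matchable. The path of $M_1\triangle M_2$ starting at $x$ ends at $y$, $w$ or $w'$. If it ends at $y$, switching $M_2$ along it matches $B-w'+x$, which is impossible. If it ends at $w$, switching $M_1$ matches $B$, and we add the edge $xy$. If it ends at $w'$, switching $M_2$ matches $B+x+y$.
\end{proof}

\begin{corollary}\label{cor:linear}
\leavevmode
\begin{enumerate}
\item If $u$ is not isolated and $G-u$ is $k$-linear, then $G$ is $k$-linear or $(k+1)$-linear.
\item If $G$ is $k$-linear and $k<\nu(G)$, then $G$ is $(k+1)$-linear.
\item Let $K^+$ have at least two vertices and be obtained from a connected graph $K$ by attaching any number of leaves. Then $K^+$ is $j$-linear for some $j\le\mu(K)+1$.
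\end{enumerate}
\end{corollary}
\begin{proof}
Part (1) is immediate from Lemma~\ref{lem:pivot}.

For (2), choose a $k$-cocycle $\alpha$, a set $M$ occurring in it, a perfect matching of $M$, and an augmenting path $u,x,\dots$ for this matching, so that the path is as short as possible. Setting $u=0$ in $\alpha$ gives a $k$-cocycle of $G-u$ in which $M$ occurs. Apply Lemma~\ref{lem:pivot}. The set $M-y+u$ would have a shorter augmenting path, so $G$ is $(k+1)$-linear.

For (3), the graph $K^{V(K)}$ is $(\mu(K)+1)$-linear by Theorem~\ref{thm:WL}. At each vertex where $K^+$ has attached leaves, replace the new leaf in a cocycle by their sum. It remains to remove the other new leaves one at a time.

So let $\alpha$ be a $j$-cocycle of a connected graph $H$ with at least three vertices, and let $\lambda$ be a leaf at $y$. If $\lambda$ does not divide $\alpha$, setting $\lambda=0$ shows that $H-\lambda$ is $j$-linear. Otherwise $\alpha=\lambda\wedge y\wedge\alpha'$, where $j\ge 2$ and $\alpha'$ is a $(j-1)$-cocycle of $H-\lambda-y$. Now apply (1) to $H-\lambda$.
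\end{proof}

\begin{theorem}\label{thm:upper}
If $G$ has no isolated vertices and $k\le\nu(G)$, then
\[\min_{1\le j\le k}g_G(j)\le\max\{0,\adn(G,k)-k\}.\]
\end{theorem}
\begin{proof}
Let $Y$ be a $k$-admissable dominating set of weight $c$. Turn each vertex outside $Y$ into a leaf at a neighbor in $Y$. The resulting graph $G'$ consists of a set $Z\subseteq Y$ of isolated vertices and of components $K_1^+,\dots,K_p^+$ with at least two vertices. By Corollary~\ref{cor:linear}(3), each $K_i^+$ is $j_i$-linear for some $j_i\le\mu(K_i)+1$. Put $m=\sum j_i$. Then $m+|Z|\le c$ and $\sum(j_i-1)<k$.

If $k\le m$, then $(G',Z)$ has type $(k,m+|Z|-k)$ by Lemma~\ref{lem:union}. The bound follows from Corollary~\ref{cor:transfer}(2).

Suppose that $k>m$. Multiplying cocycles shows that $G-Z$ is $m$-linear. Each vertex of $Z$ has a neighbor outside $Z$. Using Corollary~\ref{cor:linear}(1), restore $\min\{|Z|,k-m\}$ of these vertices. We obtain an induced subgraph that is $j$-linear for some $j\le k$ and omits at most $\max\{0,c-k\}$ vertices. The bound follows from Lemma~\ref{lem:basic}(4).
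\end{proof}

\section{Squarefree powers of edge ideals of bipartite graphs}

In this section, $G$ is bipartite with parts $X$ and $X'$. The plan is to arrange that every vertex of $X$ lies in $F$ or is a leaf, and then to extract a small dominating set. The first lemma treats one vertex.

\begin{lemma}\label{lem:key}
Let $(G,F)$ have type $(k,s)$, put $d=2k-1+s$, and let $v\notin F$ have degree greater than $k$. Suppose that
\[H_d(C_k(G,F_1))=H_{d+1}(C_{k+1}(G,F_1))=H_{d+2}(C_{k+1}(G,F_1))=0\]
whenever $F_1$ agrees with $F+v$ outside $N(v)$. Then for some $a\in N(v)$, the graph $G'$ obtained by turning $v$ into a leaf at $a$ is such that $(G',F+a)$ has type $(k,s)$.
\end{lemma}
\begin{proof}
Fix $a\in N(v)$. For $B\subseteq\{a,v\}$, let $P^j_B$ be the complex spanned by the sets $U$ with
\[F-a\subseteq U\subseteq V-a-v\quad\text{and}\quad\nu(U\cup B)<j,\]
where the differential removes vertices outside $F$. We abbreviate $P^j_{\{a\}}$ to $P_a^j$, and so on. Put
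\[\mathcal G_a=(P_a^k\cap P_v^k)/P^{k-1}_\emptyset .\]
This complex is spanned by the sets $U$ with $\nu(U)=k-1$ for which neither $a$ nor $v$ is adjacent to $D(U)$.

\medskip\noindent
\textbf{Step 1:} $H_{d-1}(\mathcal G_a)\ne0$ for some $a$.

Let $Q$ be the quotient of $C_k(G,F)$ by the star of $v$. It is spanned by the sets $U\not\ni v$ with $\nu(U)=k-1$ and $\nu(U+v)=k$, and it has the same homology as $C_k(G,F)$.

Take a nonzero class in degree $d$. As $H_d(C_k(G,F+v))=0$, it is represented by a cycle $z$ avoiding $v$. As $H_{d+1}(C_{k+1}(G,F+v))=0$, we have $z=\partial b$, where $\nu(U'+v)\le k$ for every set $U'$ of $b$. The terms of $b$ with $\nu(U')<k$ contribute a boundary in $Q$.

For the other terms, $v\in D(U'+v)$. So no neighbor of $v$ lies in $D(U'+v)$, by Lemma~\ref{lem:match}(5). By Lemma~\ref{lem:match}(2), our class therefore comes from the subcomplex $Q_0\subseteq Q$ spanned by the sets $U$ with $N(v)\cap D(U+v)=\emptyset$. Thus $H_d(Q_0)\neq0$.

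For a set $U$ of $Q_0$, let $A(U)$ be the nonempty set of vertices matched to $v$ in some maximum matching of $U+v$. Suppose that $U-w$ is also a set of $Q_0$. A maximum matching of $U-w+v$ is a maximum matching of $U+v$. By Lemma~\ref{lem:match}(4), we may replace its part on the essential vertices of $U+v$ with no neighbor in $D(U+v)$ by any perfect matching of these vertices. Since $v$ is one of them, $A(U-w)=A(U)$. Hence $Q_0$ is a direct sum indexed by the values of $A$.

By Lemma~\ref{lem:match}(3), the map $U\mapsto U-a$ identifies the sum of the summands with $a\in A$ with $\mathcal G_a$, shifted by one degree. This proves Step~1.

\medskip\noindent
\textbf{Step 2:} If $H_{d-1}(\mathcal G_a)\ne0$, then $H_{d-1}(P_a^k/P_\emptyset^{k-1})\ne0$.

In a set $U$ of $\mathcal G_a$, the neighbors of $v$ are essential. So $\mathcal G_a$ is a direct sum indexed by $U\cap N(v)$. These vertices are pairwise nonadjacent, so there are at most $k-1$ of them. As $v$ has degree greater than $k$, we can choose a cycle $c$ of degree $d-1$ in $\mathcal G_a$ that is not a boundary, and a vertex $u\in N(v)-a$ that occurs in no set of $c$.

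By Lemma~\ref{lem:match}(5), one of $a,v$ is essential in $U+a+v$. Therefore
\[P^{j+1}_{av}=P_a^j+P_v^j\quad\text{for all }j.\]
The hypotheses give
\begin{align*}
H_{d-1}(P^k_v/P^k_{av})&=H_d(C_k(G,F-a+v))=0,\\
H_d(P^{k+1}_{av})&=H_{d+2}(C_{k+1}(G,F+a+v))=0,
\end{align*}
where the first identification is obtained by dividing out the star of $a$.

Suppose that $H_{d-1}(P_a^k/P_\emptyset^{k-1})=0$. Then $c-e=\partial b$ for some $e\in P_\emptyset^{k-1}$ and $b\in P_a^k$. By the first vanishing, $c-e=\partial b'+\xi$ for some $b'\in P_v^k$ and some cycle $\xi\in P^k_{av}$. Write $\xi=\xi_a+\xi_v$ with $\xi_a\in P_a^{k-1}$ and $\xi_v\in P_v^{k-1}$.

The chain $b-b'-u\wedge\xi$ is a cycle of $P^{k+1}_{av}$. By the second vanishing, it equals $\partial f_a+\partial f_v$ with $f_a\in P_a^k$ and $f_v\in P_v^k$. Hence
\[h=b-u\wedge\xi_a-\partial f_a=b'+u\wedge\xi_v+\partial f_v\]
lies in $P_a^k\cap P_v^k$, and
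\[\partial h=c-e-\xi_a+u\wedge\partial\xi_a .\]
Both $e$ and $\xi_a$ lie in $P_\emptyset^{k-1}$. Projecting to the summands of $\mathcal G_a$ that avoid $u$, we find that $c$ is a boundary. This contradiction proves Step~2.

\medskip
Finally, $P_a^k/P_\emptyset^{k-1}$ is $L_k(G-v,F+a,a)$, shifted by one degree. The result follows from Lemma~\ref{lem:L}(2).
\end{proof}

\begin{lemma}\label{lem:terminal}
Let $Y\subseteq X'$ and $X\cup Y\subseteq F\subseteq V$. If $(G^Y,F)$ has type $(k,s)$, then $G$ has a $k$-admissable dominating set that contains $Y$ and has weight at most $k+s$.
\end{lemma}
\begin{proof}
We modify a triple $(H,Y,F)$, starting with $H=G$, and we keep the following properties.
\begin{itemize}
\item $H$ is an induced subgraph of $G$, and every vertex of $G$ outside $H$ has a neighbor in $Y$.
\item $(X\cap V(H))\cup Y\subseteq F\subseteq V(H)$.
\item $(H^Y,F)$ has a type $(i,t)$ with $i\le k$ and $i+t=k+s$.
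\end{itemize}
The set $Y$ will only grow, and it may come to meet $X$.

Let $a\in F\setminus Y$. By \eqref{eq:L} and Lemma~\ref{lem:L}(2), either $(H^{Y+a},F)$ has type $(i,t)$, or the nonzero class is $a\wedge z$ for a cycle $z$ of $C_{i-1}(H^Y-a,F-a)$. In the second case, $(H^Y-a,F-a)$ has type $(i-1,t+1)$. So does $(H^Y,F-a)$. For otherwise, by \eqref{eq:del}, we could choose $z$ with $a\wedge z$ a cycle of $C_{i-1}(H^Y,F)$, contrary to Lemma~\ref{lem:basic}(1).

First apply this to each $a\in (F\cap X')\setminus Y$. Either $a$ is added to $Y$, or it is removed from $F$ and kept in $H$. Afterwards $F\setminus Y\subseteq X$.

Next, suppose that some $u\in V(H)\setminus Y$ has a neighbor in $Y$. If $u\notin F$, then \eqref{eq:del} allows us to delete $u$ from $H$ or to add it to $F$. If $u\in F$, the dichotomy above allows us to add $u$ to $Y$ or to delete it from $H$ and $F$. Repeat this as long as possible. At the end, $H=G[Y]\sqcup R$, and the set $Z=F\cap V(R)=X\cap V(R)$ is independent.

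Every vertex of $R$ outside $Z$ has a neighbor in $Z$. Otherwise it would be isolated in $H^Y$, which Lemma~\ref{lem:basic}(3) forbids. So $Y\cup Z$ is a dominating set of $G$, and there are no edges between $Y$ and $Z$.

Let $K_1,\dots,K_r$ be the components of $G[Y]$. By Lemma~\ref{lem:union} and Theorem~\ref{thm:WL}, the type $(i,t)$ arises from types $(k_p,0)$ with $k_p\ge\mu(K_p)+1$, together with a type $(k',s')$ of $(R,Z)$ if $V(R)\ne Z$. In that case $k'+s'\ge|Z|$ by Lemma~\ref{lem:basic}(2). If $V(R)=Z$, then $R$ only shifts degrees by $|Z|$. In both cases
\[i>\sum(k_p-1)\ge\mu(Y)\quad\text{and}\quad i+t\ge\sum k_p+|Z|\ge\mu(Y)+r+|Z|.\]
Thus $Y\cup Z$ has the required properties.
\end{proof}

\begin{theorem}\label{thm:bip}
Let $G$ be a bipartite graph without isolated vertices, and let $k<\nu(G)$. If every vertex of $X$ is a leaf or has degree greater than $k$, then $g_G(1)\ge\dots\ge g_G(k+1)$.
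\end{theorem}
\begin{proof}
By induction on $k$, we have $g_G(j)\ge s:=g_G(k)$ for $j\le k$. Suppose that $g_G(k+1)>s$. Then $s\ge1$ by Corollary~\ref{cor:linear}(2).

A \emph{state of level $j$} consists of the following data:
\begin{itemize}
\item a set $\Lambda\subseteq X$, and a graph $G'$ obtained by turning the vertices of $\Lambda$ into leaves;
\item a set $F$ disjoint from $\Lambda$, such that $(G',F)$ has a type $(j,t)$ with $t\le s$.
\end{itemize}
There is a state of level $k$ with $\Lambda=\emptyset$. Among the states of level at most $k$, choose one with $|F\cap X|$ as large as possible, and subject to this with $|\Lambda|$ as large as possible. Let $(j,t)$ be its type.

The leaves in a state are attached at vertices of $X'$. So Corollary~\ref{cor:transfer}(2) turns a state of level $k+1$ into a state with $\Lambda=\emptyset$ and the same set $F\cap X$. Its level is at most $k$, because $g_G(k+1)>s$. Hence no state of level at most $k+1$ has a larger value of $|F\cap X|$ than the chosen one.

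We claim that $X\subseteq\Lambda\cup F$. Suppose that $v\in X\setminus(\Lambda\cup F)$. If $v$ is a leaf, we can add it to $\Lambda$, which contradicts our choice. Otherwise $v$ has degree greater than $j$ in $G'$.

The vanishing hypotheses of Lemma~\ref{lem:key} hold for $(G',F)$ and $(j,t)$. Indeed, if $F_1\ne V$, a nonzero homology group would give a state with $|F\cap X|+1$ vertices of $X$. If $F_1=V$, then $G'=G$ and the complexes are zero, since $j+1\le\nu(G)$. The lemma therefore gives a state with the same $F\cap X$ and with $\Lambda+v$ in place of $\Lambda$. This contradiction proves the claim.

Let $Y\subseteq X'$ be the set of vertices at which the leaves in $\Lambda$ are attached. By Lemma~\ref{lem:basic}(3), we may add $Y$ to $F$. If two vertices $\lambda,\lambda'$ of $\Lambda$ are attached at the same vertex, then $C_j(G',F+\lambda')$ is a cone with apex $\lambda$. So deleting $\lambda'$ does not change the homology. Consequently $((G-\Lambda)^Y,F)$ has type $(j,t)$.

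By Lemma~\ref{lem:terminal}, $G-\Lambda$ has a $j$-admissable dominating set that contains $Y$ and has weight at most $j+t\le k+s$. This set also dominates $G$. Hence $\adn(G,k+1)\le k+s$. Theorem~\ref{thm:upper} now gives $g_G(i)\le s-1$ for some $i\le k+1$, a contradiction.
\end{proof}

Let $\gamma(G)$ be the least size of a dominating set.

\begin{corollary}
Let $G$ be a bipartite graph on $n$ vertices, none of them isolated. If every vertex of $X$ has degree at least $\gamma(G)-1$, then $g_G$ is nonincreasing. This holds in particular if $G$ has minimum degree at least $\sqrt{n(1+\ln n)}$.
\end{corollary}
\begin{proof}
Put $\gamma=\gamma(G)$, and recall that $\gamma\le\nu(G)$. A minimum dominating set is $\gamma$-admissable and has weight at most $\gamma$. By Theorem~\ref{thm:upper} and Corollary~\ref{cor:linear}(2), $g_G(k)=0$ for $k\ge\gamma$. If $\gamma\ge3$, Theorem~\ref{thm:bip} with $k=\gamma-2$ covers the remaining steps. The last statement follows from the bound $\gamma\le n(1+\ln(m+1))/(m+1)$ for graphs of minimum degree $m$ \cite[Theorem~1.2.2]{AS}.
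\end{proof}

\begin{remark}
The degree hypothesis is used only to choose the vertex $u$ in Step~2 of Lemma~\ref{lem:key}. We do not know how to treat the summand of $\mathcal G_a$ whose sets contain all of $N(v)-a$.
\end{remark}

\section{The first three squarefree powers}

In this section, $G$ is any graph without isolated vertices.

\begin{lemma}\label{lem:undom}
Let $k<\nu(G)$, let $F$ be a maximal set such that $(G,F)$ has type $(k,s)$, and put $d=2k-1+s$. Suppose that $v\notin N[F]$ and $g_G(k+1)\ge s$. Then there are a nonempty set $T\subseteq N(v)$ and a class
\[\zeta\in H_{d+2}(L^T_{k+1}(G,F+v,v))\]
such that $\delta\zeta$ is nonzero in $H_d(C_k(G,F))$.
\end{lemma}
\begin{proof}
By maximality, $H_d(C_k(G,F+v))=0$. So every class of $H_d(C_k(G,F))$ comes from $G-v$. As $H_{d+1}(C_{k+1}(G,F+v))=0$, the map $\delta$ is surjective. The classes coming from $T=\emptyset$ avoid $N(v)$, so in $G$ they are coned off by $v$.
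\end{proof}

\begin{theorem}\label{thm:three}
If $k\in\{1,2\}$ and $k<\nu(G)$, then $g_G(k+1)\le g_G(k)$.
\end{theorem}
\begin{proof}
We treat $k=1$ first, so that $g_G(1)\ge g_G(2)$ may be used when $k=2$. Suppose that $g_G(k+1)>s=g_G(k)$. Then $s\ge1$ by Corollary~\ref{cor:linear}(2), and Theorem~\ref{thm:upper} gives
\begin{equation}\label{eq:big}
\adn(G,k+1)>k+s.
\end{equation}
Let $F$ be maximal such that $(G,F)$ has type $(k,s)$, and put $d=2k-1+s$.

\medskip\noindent
\textbf{Case 1:} Suppose that some $v$ lies outside $N[F]$. Take $T$ and $\zeta$ from Lemma~\ref{lem:undom}. The complex $L^T_{k+1}$ does not change when vertices of $T$ are added to $F$. If $T\ne N(v)$, then by Corollary~\ref{cor:transfer}(1) either $(G,F\cup T+v)$ has type $(k+1,s)$ or $(G,F\cup T)$ has type $(k,s)$. Both are impossible, so $T=N(v)$.

Fix $u\in N(v)$ and put $F_1=F+u+v$. By the maximality of $F$, the class $\delta\zeta$ becomes zero in $C_k(G,F+u)$. So Lemma~\ref{lem:rep} gives a cycle $\eta$ of $C_k(G,F_1)$, of degree $d+1$, such that $w\wedge\eta$ represents $\zeta$ for every $w\notin F_1$. The sets of $L_{k+1}^T$ contain $F\cup N[v]$ and differ from $V$, so we may choose $w\notin F\cup N[v]$.

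If $k=1$, then $C_1(G,F_1)=0$, because $uv$ is an edge. This contradicts $\zeta\ne0$.

Let $k=2$. Some set $Z+u+v$ of $\eta$ gives a set $Z+u+v+w$ of $L^T_3$. Here $Z$ is independent and $\nu(Z+u+w)=2$, so $u$ has a neighbor in $Z$. The vertex $v$ is not a leaf, by Lemma~\ref{lem:basic}(3) and maximality. So it also has a neighbor in $Z$. Since $\nu(Z+u+v)=1$, a single vertex $x$ is the only neighbor of $u$ or $v$ in $Z$. Thus $N(v)=\{u,x\}$, and $K=\{u,v,x\}$ is a triangle.

Put $R=G-N[K]$. The terms of $\eta$ containing $x$ form a chain $K\wedge c$, where $c$ is a cycle of $C_1(R,F)$ of degree $d-2=s+1$. It is not a boundary, since $w\wedge K\wedge c$ represents $\zeta$.

In particular, the independent set $F+v$ has at most $s+2$ elements. By \eqref{eq:big} it is not dominating, so we may choose $w\notin N[F+v]$. For this $w$ and a corresponding $Z$, the equality $\nu(Z+u+w)=2$ gives $w$ a neighbor in $Z-x$. That neighbor lies in $V(R)\setminus F$. So $(R,F)$ has type $(1,s)$.

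Now apply Lemma~\ref{lem:star}. If $N[K]\ne K$, then $(G,F\cup K)$ has type $(3,s)$. If $N[K]=K$, then $R=G-N[u]$ and $(G,F+u)$ has type $(2,s)$. Both are contradictions.

\medskip\noindent
\textbf{Case 2:} Suppose that $F$ is dominating. If $F$ is independent, then $|F|\le k+s$ by Lemma~\ref{lem:basic}(2), contrary to \eqref{eq:big}. This completes the proof for $k=1$.

Let $k=2$, so that $\nu(F)=1$ and $|F|\le d=s+3$. Then $G[F]$ consists of a set $Z$ of isolated vertices and one component $K$, which is a triangle, an edge, or a star with at least two leaves.

If $K$ is a triangle, then $F$ is $2$-admissable of weight $|F|-1\le s+2$. If $K$ is an edge and $|F|<d$, then $F$ is $2$-admissable of weight $|F|\le s+2$. If $K$ is an edge and $|F|=d$, then $F$ itself is a cycle and not a boundary. So every vertex outside $F$ is adjacent to $D(F)=Z$, and $Z$ together with one end of $K$ is an independent dominating set of size $s+2$. Each of these cases contradicts \eqref{eq:big}.

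Let $K$ be a star with center $a$ and at least two leaves, and put $Z_0=F-a$. A set $W\supseteq F$ has $\nu(W)=1$ exactly when $W-a$ is independent. Hence $H_{s+2}(C_1(G-a,Z_0))\ne0$. In particular $|Z_0|\le s+2$, so $Z_0$ is not dominating. Also $\{a\}$ is not dominating. Since $F$ is dominating and $G$ has no isolated vertices, some $y\in Z_0$ therefore has a neighbor other than $a$.

Choose a leaf $y'\neq y$ of $K$. Turn the vertices of $N(y)-a$ into leaves at $y$, and the remaining vertices of $N(y')$ into leaves at $y'$. We obtain the disjoint union of two stars, each $1$-linear, and the graph $R=G-N[\{y,y'\}]$. The pair $(R,Z_0-y-y')$ has type $(1,s-1)$. By Lemma~\ref{lem:union} and Corollary~\ref{cor:transfer}(2), $g_G(j)\le s-1$ for some $j\le3$. This is the final contradiction.
\end{proof}

We conclude with the answer to the question of \cite{FHH}.

\begin{theorem}\label{thm:plateau}
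If $\nu(G)\ge3$ and $g_G(1)>0$, then $g_G(3)<g_G(1)$.
\end{theorem}
\begin{proof}
Otherwise $g_G(1)=g_G(2)=g_G(3)=s\ge1$, by Theorem~\ref{thm:three}. Theorem~\ref{thm:upper} gives $\adn(G,2)>s+1$ and $\adn(G,3)>s+2$.

Let $F$ be maximal such that $(G,F)$ has type $(1,s)$. It is independent with $|F|\le s+1$, so some $v$ lies outside $N[F]$. Take $T$ and $\zeta$ from Lemma~\ref{lem:undom}, so that $\zeta$ has degree $s+3$. The vertices of $T$ are essential in a set with matching number $1$. Hence $K=T+v$ is an edge or a triangle. Put $R=G-N[K]$, and read $C_1(R,F)$ as zero if $F\not\subseteq V(R)$.

We claim that $H_s(C_1(R,F))\ne0$. If $K$ is a triangle, then $L_2^T$ is $C_1(R,F)$ shifted by three degrees, and the claim follows. If $K$ is an edge, then $L_2^T$ is $C_1(G-N[v],F)/C_1(R,F)$ shifted by two degrees. The class $\zeta$ does not come from a cycle of $C_1(G-N[v],F)$, since $\delta\zeta$ would then be coned off by $v$. So its boundary is a nonzero class in $H_s(C_1(R,F))$.

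If $V(R)=F$, then $|F|=s$. So $F\cup K$ is a $2$-admissable dominating set of weight $s+2$, which is impossible.

Otherwise $(R,F)$ has type $(1,s-1)$. Turn every vertex of $N[K]\setminus K$ into a leaf at a vertex of $K$. This gives a graph $K^+\sqcup R$, and $K^+$ is $j$-linear for some $j\le2$ by Corollary~\ref{cor:linear}(3). By Lemma~\ref{lem:union}, $(K^+\sqcup R,F)$ has type $(j+1,s-1)$. Corollary~\ref{cor:transfer}(2) then gives $g_G(i)\le s-1$ for some $i\le3$, a contradiction.
\end{proof}

\end{document}
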